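\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notations}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\IH}{IH}
\newcommand\Cb{\mathbb{C}}
\newcommand\Fb{\mathbb{F}}
\newcommand\Pb{\mathbb{P}}
\newcommand\Zb{\mathbb{Z}}
\newcommand\Cc{\mathcal{C}}
\newcommand\Oc{\mathcal{O}}
\newcommand\NB{\mathfrak{B}}
\newcommand\mm{\mathfrak{m}}
\newcommand\TS{\overline{\mathrm{Sym}}}
\newcommand\ot{\otimes}
\newcommand\id{\mathrm{id}}
\newcommand\one{\mathbf{1}}

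\title{Finite-dimensional Nichols algebras\\ in twisted sectors with one simple object}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An isometry $\varphi$ of a quadratic space $V$ over $\Fb_p$, $p$ odd, defines a twisted sector of the pointed modular category of $V$. If $\pm1$ are not eigenvalues of $\varphi$, this sector has a single simple object. We determine when the Nichols algebra of this object is finite-dimensional, for every normalisation of the braiding.

Besides Gra\~na's algebras of dimension $1280$ and $326592$, the answer contains new Nichols algebras of dimension $48$ and $6480$. They belong to the anisotropic planes over $\Fb_3$ and $\Fb_5$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be an object of a braided tensor category. The Nichols algebra $\NB(X)$ is the smallest graded Hopf algebra quotient of the tensor algebra of $X$ which still contains $X$. Finite-dimensional Nichols algebras are basic building blocks of non-semisimple Hopf algebras and tensor categories. For a sum of several simple objects they are governed by root systems \cite{HS}, but for simple $X$ there is no such theory and examples are scarce. Lentner \cite[Sect.\,5.3]{Le} has proposed, as a way towards new examples, the problem of classifying Nichols algebras in the twisted sectors of graded extensions. We solve this problem for the twisted sectors attached to isometries without eigenvalues $\pm1$ of quadratic spaces over $\Fb_p$, $p$ odd.

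\medskip

Our first main result is the existence of new finite-dimensional Nichols algebras (Theorem \ref{thm:main1}). They are generated by simple objects of dimension $3$ and $5$ in integral modular categories, and their dimensions are
\[
  3\cdot 4^2=48 \qquad\text{and}\qquad 5\cdot 6^4=6480 \ .
\]
Our second main result says that these algebras and Gra\~na's algebras of dimension $5\cdot4^4$ and $7\cdot6^6$ are the only finite-dimensional ones in the family (Theorem \ref{thm:main2}).

The closest earlier result is due to Heckenberger, Meir and Vendramin \cite{HMV}, who classified the simple Yetter--Drinfeld modules of prime dimension over groups with finite-dimensional Nichols algebra. In our setting their theorem covers the split planes. The new algebras come from anisotropic planes, where the permutation representations of braid groups given by racks are replaced by Weil representations of finite unitary groups.

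\medskip

The starting point is an idea of Davydov and Runkel \cite{DR}. They extend the category of modules over a Hopf algebra $H$ by one copy of the base category. Such an extension is controlled by a self-duality of $H$, and its braiding by one Gaussian element of $H$. Semisimplicity plays no role, so that group algebras (Tambara--Yamagami categories) and local Hopf algebras (symplectic fermions) are instances of one construction. We use this to pass from one kind of instance to the other. Our object $X$ satisfies $X\ot X^*\cong H$ with $H=\Cb[V]$. This Hopf algebra has a self-dual integral form whose reduction modulo $p$ is a truncated polynomial algebra. The Gaussian braiding survives the reduction and turns into a linear substitution of variables, to which root systems apply. Since our gradings have order larger than two, we derive what we need directly.

The reduction bounds $\NB(X)$ from below. For finiteness one must also show that all relations lift to characteristic zero. This comes down to finitely many degrees, in which the braid groups act through Shephard groups and their crystallographic extensions. There we compute the Hilbert series from intersection cohomology.

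\medskip

Section \ref{sec:results} fixes conventions and states the theorems. The reduction is constructed in Section \ref{sec:red} and analysed in Section \ref{sec:charp}. Section \ref{sec:char0} treats the low degrees in characteristic zero and completes the proofs. Section \ref{sec:ex} contains examples.

\section{Conventions and main results}\label{sec:results}

\subsection{Nichols algebras in braided categories}\label{sec:nichols}

\begin{notation}
We write $\dim$ for the Frobenius--Perron dimension, $B_n$ for the braid group on $n$ strands, and $(n)_T=1+T+\dots+T^{n-1}$. Throughout, $p$ is an odd prime and $\zeta=e^{2\pi i/p}$.
\end{notation}

A braiding $c:X\ot X\to X\ot X$ defines an action of $B_n$ on $X^{\ot n}$, with generators $c_1,\dots,c_{n-1}$. For a permutation $w$ let $c_w$ be the corresponding reduced positive braid, and let $S_n=\sum_w c_w$ be the symmetriser. Then
\[
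  \NB(X)=\bigoplus_{n\ge0}\NB^n(X)\ ,\qquad \NB^n(X)=X^{\ot n}/\ker S_n \ .
\]
The Hilbert series of $\NB(X)$ is $\sum_n\dim\NB^n(X)\,T^n$.

The following facts are standard \cite{HS}. The components $\Delta_{a,b}\in\Zb[B_{a+b}]$ of the coproduct of the tensor algebra $T(X)$ satisfy $S_{a+b}=(S_a\ot S_b)\Delta_{a,b}$. The sum of the $\ker S_n$ is the largest graded Hopf ideal of $T(X)$ concentrated in degrees $\ge2$, and its lowest non-zero component consists of primitive elements. The antipode of $T(X)$ is $(-1)^n$ times the half twist in degree $n$. In particular, primitive elements are fixed by the full twist.

\subsection{Results}

Let $V\ne0$ be a finite-dimensional $\Fb_p$-vector space with a non-degenerate quadratic form $Q$. Let $\Cc_0$ be the pointed modular category over $\Cb$ with simple objects $v\in V$, all of dimension $1$, and twists $\theta_v=\zeta^{Q(v)}$. Fix an isometry
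\[
  \varphi\in O(V,Q)\quad\text{of order $m$, such that $\varphi^2-1$ is invertible.}
\]
The eigenvalues of $\varphi$ come in pairs $t\neq t^{-1}$. Hence $|V|=d^2$ for a power $d$ of $p$.

As $p$ is odd, $O(V,Q)$ acts strictly on $\Cc_0$. Since $H^4(\Zb/m,\Cb^\times)=0$, by \cite{ENO2} there is a braided $\Zb/m$-crossed extension
\[
  \Cc=\Cc_0+\Cc_1+\dots+\Cc_{m-1}
\]
in which the generator acts on $\Cc_0$ by $\varphi$. We fix any such extension. It has integer dimension, and so carries a spherical structure with positive dimensions \cite[Sect.\,8]{ENO1}. The number of simple objects of $\Cc_j$ is the number of fixed points of $\varphi^j$ in $V$ \cite[Prop.\,3.7]{JMNR}. Thus the {\em twisted sector} $\Cc_1$ has a single simple object $X$, with
\begin{equation}\label{eq:fusion}
  v\ot X\cong X\ ,\qquad X^*\ot X\cong\bigoplus_{v\in V}v\ ,\qquad \dim X=d \ .
\end{equation}
More generally, if $\varphi^n-1$ is invertible, then $\Cc_n$ has a single simple object $X_n$. It has dimension $d$, and we set
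\[
  \Omega_n=\Hom_\Cc(X_n,X^{\ot n})\ ,\qquad \dim\Omega_n=d^{\,n-1}\ .
\]

The object $X$ lifts to the equivariantisation $\Cc^{\Zb/m}$, which is a modular category \cite[Sect.\,4]{DGNO}. This provides a braiding on $X$. From now on $c$ is {\em any non-zero multiple} of this braiding, and $\NB(X)$ is formed with $c$. Rescaling amounts to tensoring $X$ with an invertible object of a pointed braided category. We record the normalisation by the Gauss sum
\[
  \gamma=\mathrm{tr}\big(c\,|\,\Omega_2\big)\ .
\]
If $V$ is a plane, every $\gamma\in\Cb^\times$ belongs to exactly one normalisation (Lemma \ref{lem:planes}).

\begin{theorem}\label{thm:main1}
Let $V$ be an anisotropic plane, and suppose that either
\begin{itemize}
\item[a)] $p=3$, $m=4$ and $\gamma\in\{-1,i,-i\}$, or
\item[b)] $p=5$, $m=6$ and $\gamma=e^{\pm2\pi i/3}$.
\end{itemize}
(i) The Hilbert series of $\NB(X)$ is $(p)_T\,(m)_T^{\,p-1}$. Thus $\dim\NB(X)$ is $48$ in case a) and $6480$ in case b).
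\\[.3em]
(ii) The object of minimal defining relations of $\NB(X)$ has dimension $p(p-1)/2$ in degree $2$. For $\gamma=\pm i$ there are no other relations. In the remaining cases there is exactly one more, in degree $m$.
\end{theorem}

\begin{theorem}\label{thm:main2}
Let $V,\varphi,c$ be as above, with $V$ of any dimension. Then $\NB(X)$ is finite-dimensional if and only if $V$ is a plane and the data appear in the following table.
\[
\begin{array}{l|c|c|c|r}
 V & p & m & \gamma & \dim\NB(X)\\ \hline
 \text{anisotropic} & 3 & 4 & -1,\ \pm i & 48\\
 \text{split} & 5 & 4 & -1 & 1280\\
 \text{anisotropic} & 5 & 6 & e^{\pm2\pi i/3} & 6480\\
 \text{split} & 7 & 6 & -1 & 326592
\end{array}
\]
\end{theorem}

\begin{remark}\label{rem:main}
(i) The two split rows are not new. They are Gra\~na's Nichols algebras of affine racks \cite{AG}. For split planes we rely on the following part of the main theorem of \cite{HMV}. For $t\in\Fb_p\setminus\{0,1\}$ and $\gamma\in\Cb^\times$, consider the braiding
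\begin{equation}\label{eq:rack}
  e_v\ot e_w\longmapsto\gamma\; e_{(1-t)v+tw}\ot e_v\qquad(v,w\in\Fb_p)\ .
\end{equation}
Its Nichols algebra is finite-dimensional if and only if $\gamma=-1$ and $(p,t)$ is one of $(3,2)$, $(5,2)$, $(5,3)$, $(7,3)$, $(7,5)$.
\\[.3em]
(ii) Proving infinite dimension by reducing modulo $p$ to a braiding of diagonal type is the method of \cite{HMV}, developed further in \cite{AHV}. This includes the use of relations which fail to lift as extra primitive elements. The root systems in Section \ref{sec:roots} belong to the classification of Heckenberger and Wang \cite{HW}. Our integral form is a twisted version of a Larson order \cite{La}. Braid group representations obtained by composing the Burau and Weil representations go back to Goldschmidt and Jones \cite{GJ}. What is added here is the reduction for objects which are not given as braided vector spaces, the anisotropic examples, and a proof of their finiteness which needs no computer.
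\\[.3em]
(iii) The theorems do not cover all twisted sectors. We leave open $p=2$, groups $V$ which are not elementary abelian, and isometries with an eigenvalue $\pm1$. The last case includes $\varphi=-1$, that is, the Tambara--Yamagami categories themselves.
\end{remark}

\section{The braiding on $X$ and its reduction modulo $p$}\label{sec:red}

\subsection{From the twisted sector to Heisenberg algebras}

We number the tensor factors of $X^{\ot n}$ from right to left, which does not affect $S_n$. Let $\beta_i$ be the automorphism of $V^n$ which acts on the entries $i,i+1$ by the Burau matrix
\begin{equation}\label{eq:burau}
  (v,w)\longmapsto\big((1-\varphi)v+w\,,\ \varphi v\big)\ .
\end{equation}
The $\beta_i$ preserve $A_n=\{(v_1,\dots,v_n)\mid\sum_jv_j=0\}$, and their common fixed space is $F_n=\{(v,\varphi v,\dots,\varphi^{n-1}v)\}$. If $\varphi^n-1$ is invertible, then $V^n=A_n\oplus F_n$. On $A_2$, $\beta_1$ acts as $-\varphi$.

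\begin{lemma}\label{lem:heis}
The algebra $\End_\Cc(X^{\ot n})$ has a basis $u(a)$, $a\in A_n$, such that
\[
  u(a)u(b)=\zeta^{\langle a,b\rangle}u(a+b)\ ,\qquad c_i\,u(a)\,c_i^{-1}=u(\beta_ia)\ ,
\]
and the generator of $\Zb/m$ acts by $u(a)\mapsto u(\varphi a)$. Here $\langle-,-\rangle$ is an alternating form on $A_n$, invariant under $\varphi$ and the $\beta_i$. It is non-degenerate if $\varphi^n-1$ is invertible.
\end{lemma}

\begin{proof}
Write $\doteq$ for equality up to a non-zero scalar, and $c_{Y,Z}$ for the crossed braiding of $\Cc$. Choose isomorphisms $f_v:v\ot X\to X$. For $a=(v_1,\dots,v_n)\in V^n$ define
\[
  f_a:\big(\textstyle\sum_jv_j\big)\ot X^{\ot n}\longrightarrow X^{\ot n}
\]
by moving $v_j$ to the $j$'th factor with the braidings $c_{v_j,X}$ and then applying $f_{v_j}$. The spaces $\Hom(v\ot w\ot X,X)$ are one-dimensional, so naturality gives $f_a\circ(\id\ot f_b)\doteq f_{a+b}$. For $a\in A_n$ we obtain automorphisms $u(a)\doteq f_a$ of $X^{\ot n}$.

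Let $a\ne0$, and let $j$ be the smallest index with $v_j\ne0$. The partial trace over the factors $1,\dots,j$ turns $f_{v_j}$ into a morphism $v_j\to\one$, which is zero. So $u(a)$ has trace zero, and the $u(a)$ are linearly independent. By \eqref{eq:fusion} we have $\dim\End_\Cc(X^{\ot n})=|V|^{n-1}$, so they form a basis.

To compute the effect of $c_i$ it suffices to take $n=2$, since objects on their way to other factors pass the crossing by naturality. Naturality in the first argument gives $c\circ f_{(0,w)}\doteq f_{(w,0)}\circ(\id\ot c)$. Naturality in the second argument gives
\[
  c\circ f_{(v,0)}\doteq(f_{\varphi v}\ot\id_X)\circ(\id_{\varphi v}\ot c)\circ\big((c_{X,v}\circ c_{v,X})\ot\id_X\big)\ .
\]
The isomorphism $c_{X,v}\circ c_{v,X}:v\ot X\to\varphi v\ot X$ is proportional to $\id_{\varphi v}\ot f_{v-\varphi v}$. Using the first relation we get $c\circ f_{(v,0)}\doteq f_{(v-\varphi v,\varphi v)}\circ(\id\ot c)$. Hence $c_iu(a)c_i^{-1}\doteq u(\beta_ia)$.

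As $p$ is odd, the $u(a)$ can be rescaled to satisfy the stated product rule. The possible rescalings form a torsor over the character group of $A_n$. The generator of $\Zb/m$ fixes the $c_i$ and maps $\Cb u(a)$ to $\Cb u(\varphi a)$. Since $\varphi-1$ is invertible, it fixes exactly one element of the torsor, which we choose. Then $c_iu(a)c_i^{-1}=\chi(a)u(\beta_ia)$ for a $\varphi$-invariant character $\chi$, and so $\chi=1$.

Finally, if $\varphi^n-1$ is invertible, then $\End_\Cc(X^{\ot n})=\End(\Omega_n)$ has trivial centre, so the form is non-degenerate.
\end{proof}

If $V$ is a plane, then $d=p$, and $\varphi^n-1$ is invertible whenever $m\nmid n$. The eigenvalues $t^{\pm1}$ of $\varphi$ lie in $\Fb_p$ if $V$ is split. If $V$ is anisotropic, we may take $V=\Fb_{p^2}$, with $\varphi$ the multiplication by $t$ and $t^{p+1}=1$. A $\varphi$-invariant alternating form on an $\Fb_{p^2}$-vector space $A$ is then the trace of a skew-Hermitian form. Suppose it is non-degenerate. By \cite[Thm.\,3.3, Cor.\,4.9.2]{Ge}, the simple module over the algebra spanned by the $u(a)$, $a\in A$, carries a representation $\omega$ of the unitary group of $A$ with
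\begin{equation}\label{eq:weil}
  \omega(g)u(a)\omega(g)^{-1}=u(ga)\ ,\qquad \mathrm{tr}\,\omega(g)=(-1)^{\dim A}(-p)^{\dim\ker(g-1)}\ .
\end{equation}
Here dimensions are over $\Fb_{p^2}$. This is the Weil representation.

\begin{lemma}\label{lem:planes}
Let $V$ be a plane. Then $\gamma\neq0$.
\\[.3em]
(i) If $V$ is anisotropic and $m\nmid n$, then $-c_i=\gamma\,\omega(\beta_i)$ on $\Omega_n$. The eigenvalues of $-c$ on $\Omega_2$ are $\gamma\tau,\gamma\tau^2,\dots,\gamma\tau^p$, where $\tau\in\Cb^\times$ has the same order as $-t$.
\\[.3em]
(ii) If $V$ is split, then $\NB(X)$ has the same Hilbert series as the Nichols algebra of \eqref{eq:rack}.
\end{lemma}

\begin{proof}
Since $X\ot X$ is a multiple of $X_2$, the trace of $c_i$ on $\Omega_n$ is $\gamma p^{n-2}$.

(i) By Lemma \ref{lem:heis}, $c_i$ is a non-zero multiple of $\omega(\beta_i)$, which has trace $-p^{n-2}$. For $n=2$, formula \eqref{eq:weil} says that $\omega$ is the sum of the non-trivial characters of a cyclic group of order $p+1$.

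(ii) Let $m\nmid n$. The $t$-eigenspace $A_n^+$ of $\varphi$ in $A_n$ is Lagrangian, and $\Omega_n$ can be realised with basis $A_n^+$. The permutation of this basis by $\beta_i$ conjugates $u(a)$ to $u(\beta_ia)$ and has trace $p^{n-2}$. So $c_i$ is $\gamma$ times this permutation. As $V^n=A_n\oplus F_n$, the module $\Omega_n^{\oplus p}$ has a basis $\Fb_p^{\,n}$ on which $c_i$ is $\gamma$ times \eqref{eq:burau}, with $\varphi=t$. Multiplying the $j$'th coordinate by $t^{-j}$ gives \eqref{eq:rack}. Now compare the ranks of $S_l$ for $l\le n$.
\end{proof}

\subsection{From characteristic zero to characteristic $p$}

\begin{notation}\label{not:red}
Fix a valuation ring $\Oc$ of $\Cb$ with maximal ideal $\mm$ and residue field $k$ of characteristic $p$. Reduction modulo $\mm$ is denoted by a bar. For a $k$-vector space $E$, let $\TS(E)$ be its symmetric algebra modulo the $p$'th powers of elements of $E$.

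Choose one member of each pair $\{t,t^{-1}\}$ of eigenvalues of $\varphi$. For a $\varphi$-stable subspace $A\subset V^n$, write $A\ot k=A^+\oplus A^-$, where $A^+$ is the sum of the generalised eigenspaces of the chosen eigenvalues. Set
\[
  W=\TS(V^+)\ ,\qquad\text{so that}\quad \dim W=d\quad\text{and}\quad W^{\ot n}=\TS\big((V^+)^n\big)\ .
\]
The $\beta_i$ act on $W^{\ot n}$ by algebra automorphisms. For $\mu\in k^\times$ let $W_\mu$ be the space $W$ with the braiding $\mu\beta_1$.
\end{notation}

\begin{proposition}\label{prop:red}
If $c$ has infinite order, then $\NB(X)=T(X)$. If $c$ has finite order, there is $\mu\in k^\times$ with the following properties.
\\[.3em]
(i) $\dim\NB^n(W_\mu)\le\dim\NB^n(X)$ for all $n$.
\\[.3em]
(ii) Suppose that equality holds in (i) for $n\le r$, and that $\NB(W_\mu)$ is defined by relations of degree $\le r$. Then equality holds for all $n$, and $\NB(X)$ is defined by relations of degree $\le r$.
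\\[.3em]
(iii) Suppose that $\NB(X)$ is finite-dimensional and $1+c$ is invertible. Then $\NB(W_\mu\oplus P)$ is finite-dimensional, where $P=\ker(1+\mu\beta_1)\subset W_\mu\ot W_\mu$.
\\[.3em]
(iv) If $V$ is an anisotropic plane and $t$ is the chosen eigenvalue, then $\mu=t\,\bar\gamma$.
\end{proposition}

Two lemmas prepare the proof. In them, $c$ has finite order and $N>1$ satisfies $N\equiv1$ modulo $m$.

\begin{lemma}\label{lem:lattice}
There are a $B_N$-stable free $\Oc$-lattice $L\subset\Omega_N^{\oplus d}$ and an isomorphism $L/\mm L\cong W^{\ot N}$ under which $c_i$ becomes $\mu\beta_i$. The scalar $\mu$ does not depend on $i$.
\end{lemma}

\begin{proof}
Choose $\pi$ with $\pi^2=\zeta-1$ and put $\xi(a)=(u(a)-1)/\pi$ for $a\in A_N$. Lemma \ref{lem:heis} gives
\begin{align*}
  \xi(a+b)&=\xi(a)+\xi(b)+\pi\,\xi(a)\xi(b)+\pi^{-1}\big(\zeta^{-\langle a,b\rangle}-1\big)u(a)u(b)\ ,\\
  \xi(a)\xi(b)&=\zeta^{2\langle a,b\rangle}\xi(b)\xi(a)+\pi^{-2}\big(\zeta^{2\langle a,b\rangle}-1\big)\big(1+\pi\xi(a)+\pi\xi(b)\big)\ ,\\
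  \xi(a)^p&=-\textstyle\sum_{j=1}^{p-1}\binom pj\pi^{j-p}\,\xi(a)^j\ .
\end{align*}
All coefficients lie in $\Oc$. Those in the last line lie in $\mm$, because $p$ is a unit times $\pi^{2p-2}$. So the $\Oc$-algebra $R$ generated by the $\xi(a)$ is free. A basis consists of the ordered monomials with exponents $<p$ in the $\xi(a)$, where $a$ runs through a basis of $A_N$. In $R/\mm R$ the map $\xi$ is additive, and
\[
  [\xi(a),\xi(b)]=2\langle a,b\rangle\ ,\qquad\xi(a)^p=0\ .
\]
These relations extend $k$-linearly to $A_N\ot k$, since $p$ is odd and commutators are central.

The subspaces $A_N^\pm$ are isotropic, because the form is $\varphi$-invariant. Thus $R/\mm R$ acts on $\TS(A_N^+)$, with $A_N^+$ acting by multiplications and $A_N^-\cong(A_N^+)^*$ by derivations. These operators generate $\End(\TS(A_N^+))$. Comparing dimensions, we find $R/\mm R=\End(\TS(A_N^+))$.

Let $L_0\subset\Omega_N$ be a finitely generated $R$-stable lattice. It is free, as $\Oc$ is a valuation ring. Since $R/\mm R$ is simple of the right dimension, $R=\End_\Oc(L_0)$ and $L_0/\mm L_0\cong\TS(A_N^+)$. The operator $c_i$ normalises $R$, so $c_iL_0$ is a scalar multiple of $L_0$. As $c_i$ has finite order, $c_iL_0=L_0$. The reduction of $c_i$ and the algebra automorphism $\beta_i$ of $\TS(A_N^+)$ both conjugate $\xi(a)$ to $\xi(\beta_ia)$. So they differ by a scalar $\mu$. It is independent of $i$ because the generators of $B_N$ are conjugate.

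Finally, $W^{\ot N}=\TS(A_N^+)\ot\TS(F_N^+)$, and the $\beta_i$ act trivially on the second factor, which has dimension $d$. We take $L=L_0^{\oplus d}$.
\end{proof}

The multiplicities of the eigenvalues of $c_i$ on $\Omega_N$ are proportional to those on $\Omega_2$. Likewise, those of $\mu\beta_i$ on $W^{\ot N}$ are proportional to those on $W^{\ot2}$. In particular, $\mu$ is the reduction of an eigenvalue of $c$. So one value of $\mu$ occurs for infinitely many $N$. We fix this value and use only these $N$.

Let $K_{i,n}\subset L$ be the kernel of $S_n$ acting on the strands $i+1,\dots,i+n$. It is a direct summand of $L$, of corank $d^{\,N-n}\dim\NB^n(X)$. Its reduction $\overline K_{i,n}\subset W^{\ot N}$ has this same codimension.

\begin{lemma}\label{lem:local}
For $2\le n\le N$ there is a subspace $I_n\subset W^{\ot n}$ such that, for all $i$,
\[
  \overline K_{i,n}=W^{\ot i}\ot I_n\ot W^{\ot(N-n-i)}\ .
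\]
\end{lemma}

\begin{proof}
Let $B\cong B_n$ be the braid group on the strands in question. The module $K_{i,n}$ is stable under the $d\times d$ matrices acting on $L=L_0^{\oplus d}$, and under $\xi(a)$ for $B$-invariant $a\in A_N$. So $\overline K_{i,n}$ is stable under multiplication by the $B$-invariant vectors of $(V^+)^N=A_N^+\oplus F_N^+$, and under the derivations given by $B$-invariant covectors. These include all vectors and covectors supported on the other $N-n$ strands, which generate the full endomorphism algebra of those tensor factors. Hence $\overline K_{i,n}$ has the stated form, with a subspace $I_n^{(i)}$ that may depend on $i$.

The positive braid which moves strand $i+1$ across the next $n$ strands maps $\overline K_{i+1,n}$ onto $\overline K_{i,n}$. By \eqref{eq:burau} it sends $1\ot y$ to $\mu^n\,y\ot1$ for $y\in W^{\ot n}$. So $I_n^{(i+1)}\subset I_n^{(i)}$, and the two spaces have equal dimension.
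\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:red}]
By Lemma \ref{lem:heis}, the image of $B_N$ in $PGL(\Omega_N)$ is finite. Write $c_i=\kappa c_i'$ with $\det c_i'=1$. Then the $c_i'$ generate a finite group, and the eigenvalues of the full twist on $n\le N$ strands are roots of unity times $\kappa^{n(n-1)}$. If $c$ has infinite order, none of them is $1$ for $n\ge2$. Then $T(X)$ has no primitive elements in these degrees, and $\NB(X)=T(X)$. Now let $c$ have finite order.

(i) The rank of $S_n$ on $L$ cannot increase under reduction.

(ii) For $l\le r$, the space $\overline K_{i,l}$ is the whole kernel of $S_l$ on $W^{\ot N}$, by dimension. Let $n\le N$. The reduction of $\sum_{l\le r,\,i+l\le n}K_{i,l}$ then contains the kernel of $S_n$ on $W^{\ot N}$. So the algebra defined by the relations of $\NB(X)$ of degree $\le r$ has dimension at most $\dim\NB^n(W_\mu)$ in degree $n$. It surjects onto $\NB(X)$, and (i) gives both claims.

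(iii) Take $N$ so large that $\NB^n(X)=0$ for $n>N/2$. Put $I_0=I_1=0$, and $I_n=W^{\ot n}$ for $n>N$. We claim that $I=\bigoplus_nI_n$ is a Hopf ideal of $T(W_\mu)$. Braids which move one strand over or under $n$ others permute the $K_{i,n}$, so the braiding exchanges $I_n\ot W$ and $W\ot I_n$. Since $K_{0,n}+K_{1,n}\subset K_{0,n+1}$, the space $I$ is an ideal. For $a+b\le N$, the operator $\Delta_{a,b}$ maps $K_{0,a+b}$ into the kernel of $S_a\ot S_b$. The reduction of this kernel contains $\overline K_{0,a}+\overline K_{a,b}$, and by Lemma \ref{lem:local} both have the same dimension. Hence $\Delta_{a,b}I_{a+b}\subset I_a\ot W^{\ot b}+W^{\ot a}\ot I_b$. For $a+b>N$ this holds because $a$ or $b$ exceeds $N/2$.

So $T(W_\mu)/I$ is a finite-dimensional braided Hopf algebra. As $I_2=0$, it contains $W_\mu\oplus P$ as a space of primitive elements. It is therefore a quotient of $T(W_\mu\oplus P)$ by a Hopf ideal which meets $W_\mu\oplus P$ trivially. Its associated graded Hopf algebra for the filtration by word length surjects onto $\NB(W_\mu\oplus P)$.

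(iv) On $W^{\ot2}=\TS(A_2^+)\ot\TS(F_2^+)$, the braiding has eigenvalues $\mu(-t)^j$, $0\le j<p$, each repeated $p$ times. So these $p$ numbers are the reductions of the eigenvalues of $c$ on $\Omega_2$. Since $(-t)^{p+1}=1$, their sum is $\mu t^{-1}$.
\end{proof}

\section{Nichols algebras in characteristic $p$}\label{sec:charp}

\subsection{From $W_\mu$ to diagonal type}

Suppose that $V^+$ has a basis $x_1,\dots,x_f$ of eigenvectors, with eigenvalues $t_i\neq1$. The braided vector space $W_\mu$ makes sense for any such $t_i$, and in this subsection $t_i=-1$ is allowed. Let $D$ be the braided vector space of diagonal type with basis $x_1,\dots,x_f,y$ and braiding matrix
\[
  q(x_i,x_j)=1\ ,\qquad q(x_i,y)=t_i\ ,\qquad q(y,x_i)=1\ ,\qquad q(y,y)=\mu\ .
\]
The $x_i$ generate the Nichols algebra $\TS(V^+)$. By \cite[Sect.\,13.2]{HS}, $\NB(D)$ is the bosonisation by $\TS(V^+)$ of the Nichols algebra of the Yetter--Drinfeld module $\ad\TS(V^+)(y)$. Identify $F\in W$ with $F(\ad x)(y)$. Then $x_i$ acts by multiplication, and the coaction is
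\[
  F\longmapsto F\big((1-t_i)\,x_i\ot1+g_i\ot x_i\big)\cdot(g_y\ot1)\ ,
\]
where $g_i,g_y$ are the group-like elements attached to $x_i,y$. As $t_i\ne1$, this identification is bijective, and the braiding is $\mu\beta_1$. Hence
\begin{equation}\label{eq:boson}
  \NB(D)\cong\NB(W_\mu)\,\#\,\TS(V^+)\ .
\end{equation}

We use the following facts on diagonal type, which hold in any characteristic \cite{Kh,He,HW,HS}. Extend $q$ to a bicharacter of the lattice of multidegrees, and put $q_\alpha=q(\alpha,\alpha)$ and $\tilde q(\alpha,\alpha')=q(\alpha,\alpha')q(\alpha',\alpha)$. The reflection at a simple root $\alpha$ sends $\alpha$ to $-\alpha$, and another simple root $\alpha'$ to $\alpha'+n\alpha$, where $n\ge0$ is minimal with
\begin{equation}\label{eq:cartan}
  (n+1)_{q_\alpha}\,\big(1-q_\alpha^{\,n}\,\tilde q(\alpha,\alpha')\big)=0\ .
\end{equation}
Reflections preserve the dimension of the Nichols algebra. If $\NB(D)$ is finite-dimensional, then all iterated reflections are defined and produce finitely many roots. Whenever the latter holds, these are all the roots. Each has multiplicity one and is part of a basis of the lattice. In this case $\NB(D)$ has a PBW basis with one generator for each positive root $\alpha$. Its height $N_\alpha$ is $p$ if $q_\alpha=1$, and is the order of $q_\alpha$ otherwise.

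\begin{lemma}\label{lem:count}
If $\NB(D)$ is finite-dimensional, then the number $r$ of $j\in\{0,\dots,p-1\}^f$ with $\mu\prod_i(-t_i)^{j_i}=-1$ is at least $(p^f-1)/2$.
\end{lemma}

\begin{proof}
Consider the multidegree $\delta=2y+(p-1)\sum_ix_i$. The corresponding part of $W\ot W$ has dimension $p^f$. For each $i$, the Burau matrix has eigenvalues $1$ and $-t_i$. So the eigenvalues of the braiding on this part are the numbers $\mu\prod_i(-t_i)^{j_i}$, and $\NB(W_\mu)$ has dimension at least $p^f-r$ in degree $\delta$.

On the other hand, $\delta$ is divisible by $2$ and so is not a root. Every PBW monomial of $\NB(W_\mu)$ of degree $\delta$ is therefore an ordered product of two generators, of degrees $y+\sum_ij_ix_i$ and $y+\sum_i(p-1-j_i)x_i$. There are at most $(p^f+1)/2$ such products.
\end{proof}

\begin{lemma}\label{lem:extra}
Let $f=1$, and let $t=t_1$ have order $m$, where $(p,m)$ is $(3,4)$ or $(5,6)$. If $P=\ker(1+\mu\beta_1)$ is non-zero, then $\NB(W_\mu\oplus P)$ is infinite-dimensional.
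\end{lemma}

\begin{proof}
Write $x=x_1$. Choose $0\le j<p$ with $\mu(-t)^j=-1$, and put $z=(x\ot1-1\ot x)^j\in P$. The coaction sends $z$ to $g_1^jg_y^2\ot z$. Suppose that $\NB(W_\mu\oplus P)$ is finite-dimensional. As in \eqref{eq:boson}, so is the Nichols algebra of diagonal type on $x,y,z$. Here
\[
  q_z=\mu^4t^{2j}=\mu^2\ ,\qquad\tilde q(x,z)=t^2\ ,\qquad\tilde q(y,z)=\mu^4t^j\ .
\]
Apply Lemma \ref{lem:count} to the pair $x,z$. For $p=5$, the element $-t^2$ has order $6$, so $r\le1$, a contradiction. For $p=3$ we have $-t^2=1$, and the lemma forces $\mu^2=-1$. Thus $j=1$ and $\mu=t^{-1}$, so that $q_z=-1$ and $\tilde q(y,z)=t$.

In this remaining case, reflect at $z$. The new simple roots are $x+z$, $y+z$, $-z$, with
\[
  q_{y+z}=-1\ ,\qquad\tilde q(y+z,x+z)=1\ ,\qquad\tilde q(y+z,-z)=t^{-1}\ .
\]
Reflecting at $y+z$ makes both $x+z$ and $y$ simple. They satisfy $q_{x+z}=1$, $\tilde q(x+z,y)=-1$ and $q_y=t^{-1}$. Root systems depend only on the $q_\alpha$ and on $\tilde q$, so Lemma \ref{lem:count} applies to this pair. It has $r=0$, again a contradiction.
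\end{proof}

\subsection{Three root systems}\label{sec:roots}

\begin{proposition}\label{prop:charp}
Under the assumptions of Theorem \ref{thm:main1}, the eigenvalue $t$ can be chosen such that $\NB(W_\mu)$ has Hilbert series $(p)_T\,(m)_T^{\,p-1}$ and is defined by relations of degree $\le m$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:planes}, $c$ has finite order, and by Proposition \ref{prop:red}\,(iv), $\mu=t\bar\gamma$. If $\gamma=-1$, then $p=3$ and $\mu=t^{-1}$. In the other cases $-\bar\gamma^{-1}$ has order $m$. We take it for $t$, so that $\mu=-1$.

Write $(a,b)$ for $ax+by$. Then
\[
  q_{(a,b)}=t^{ab}\mu^{b^2}\ ,\qquad\tilde q\big((a,b),(a',b')\big)=t^{ab'+a'b}\mu^{2bb'}\ .
\]
Start from $\alpha_0=(0,-1)$ and $\alpha_1=(1,0)$. Successive reflections give $\alpha_{l+1}=n_l\alpha_l-\alpha_{l-1}$, where $n_l$ is determined by \eqref{eq:cartan} for the pair $\alpha_l,-\alpha_{l-1}$. In each case $n_1=p-1$. The further steps are as follows, with $\tilde q_l=\tilde q(\alpha_l,-\alpha_{l-1})$.
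\[
\begin{array}{c|ccc}
 \multicolumn{4}{c}{p=3,\ \mu=t^{-1}}\\[.2em]
 \alpha_l&(2,1)&(1,1)&(0,1)\\ \hline
 q_{\alpha_l}&t&1&t^{-1}\\
 \tilde q_l&t^{-1}&t^{-1}&t\\
 n_l&1&2&1\\
 N_{\alpha_l}&4&3&4
\end{array}
\qquad
\begin{array}{c|cccc}
 \multicolumn{5}{c}{p=3,\ \mu=-1}\\[.2em]
 \alpha_l&(2,1)&(3,2)&(1,1)&(0,1)\\ \hline
 q_{\alpha_l}&1&-1&t^{-1}&-1\\
 \tilde q_l&t^{-1}&t&t^{-1}&t^{-1}\\
 n_l&2&1&3&1\\
 N_{\alpha_l}&3&2&4&2
\end{array}
\]
\[
\begin{array}{c|ccccccc}
 \multicolumn{8}{c}{p=5,\ \mu=-1}\\[.2em]
 \alpha_l&(4,1)&(3,1)&(8,3)&(5,2)&(2,1)&(1,1)&(0,1)\\ \hline
 q_{\alpha_l}&t&1&-1&t^4&t^{-1}&t^4&-1\\
 \tilde q_l&t^{-1}&t^{-1}&t&t^{-1}&-1&-1&t^{-1}\\
 n_l&1&4&1&2&3&2&1\\
 N_{\alpha_l}&6&5&2&3&6&3&2
\end{array}
\]
In each table the next root is $(-1,0)$. So the root system is finite, and the table lists all positive roots other than $(1,0)$. By \eqref{eq:boson}, the Hilbert series of $\NB(W_\mu)$ is the product of the factors $(N_\alpha)_{T^b}$ over the columns $\alpha=(a,b)$. Using $(r)_T\,(s)_{T^r}=(rs)_T$, this equals $(p)_T\,(m)_T^{\,p-1}$.

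For the relations we use Kharchenko's form of the PBW theorem \cite{Kh}. In a $\Zb^2$-graded quotient of the free algebra on $x,y$, call a word standard if it is not a linear combination of lexicographically larger words of the same degree. Standard words form a basis, and their subwords are standard. In $\NB(D)$ there is one standard Lyndon word $w_\alpha$ for each positive root, and $w_\alpha^{N_\alpha}$ is not standard.

Let $\tilde\NB$ be the algebra defined by the relations of $\NB(W_\mu)$ of degree $\le m$. Then $\tilde\NB\,\#\,\TS(V^+)$ has the same standard words as $\NB(D)$ in $y$-degree $\le m$. By the tables, $N_\alpha\alpha$ has $y$-degree $\le m$, and so does the sum of any two distinct positive roots. Every Lyndon word of length $>1$ is a product of two distinct Lyndon words. By induction on the length, $\tilde\NB\,\#\,\TS(V^+)$ has no standard Lyndon words besides the $w_\alpha$. The words $w_\alpha^{N_\alpha}$ are not standard in it either. As every word is a non-increasing product of Lyndon words, its dimension is at most $\prod_\alpha N_\alpha=\dim\NB(D)$. Hence $\tilde\NB=\NB(W_\mu)$.
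\end{proof}

\section{Nichols algebras in characteristic zero}\label{sec:char0}

In Sections \ref{sec:ih} and \ref{sec:char} we make the assumptions of Theorem \ref{thm:main1}. Note that $m=p+1$.

\begin{proposition}\label{prop:low}
The Hilbert series of $\NB(X)$ agrees with $(p)_T\,(m)_T^{\,p-1}$ in degrees $\le m$. In these degrees the minimal relations are as stated in Theorem \ref{thm:main1}\,(ii).
\end{proposition}

We first express the Hilbert series through invariants of finite reflection groups, and then count the invariants.

\subsection{From the Hilbert series to reflection groups}\label{sec:ih}

Let $Z_n\cong\Cb^{n-1}$ be the space of unordered $n$-tuples of complex numbers with sum zero. The complement of the discriminant has fundamental group $B_n$. On it, let $\mathcal L_n$ be the local system with fibre $X^{\ot n}$ and monodromy $-c_i$. Kapranov and Schechtman \cite[Sect.\,3.3]{KS} prove that
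\begin{equation}\label{eq:KS}
  \Tor_{n-i}^{\NB(X)}(\one,\one)_n\cong\IH^i(Z_n,\mathcal L_n)\ .
\end{equation}
Here the last index on the left is the internal degree, and intersection cohomology is normalised so that $\IH^0$ consists of the invariants. If $\sum_ne_nT^n$ is the inverse of the Hilbert series, it follows that
\begin{equation}\label{eq:euler}
  e_n=\sum_i(-1)^{n-i}\dim\IH^i(Z_n,\mathcal L_n)\ .
\end{equation}
The minimal relations of degree $n$ are given by $\IH^{n-2}$.

Identify $V=\Fb_{p^2}$ with $\Zb[\tilde t\,]/(p)$, where $\tilde t\in\Cb$ is a primitive $m$'th root of unity which reduces to $\varphi$. Put $\tau=-\tilde t$. It has order $4$ for $p=3$ and order $3$ for $p=5$. Our assumption on $\gamma$ reads
\[
  \gamma=\tau^a\ ,\qquad\text{where $a=\pm1$, or $p=3$ and $a=2$.}
\]
Formula \eqref{eq:burau} with $\tilde t$ in place of $\varphi$ lifts $A_n$ to a lattice in the complex reduced Burau representation $U_n$. The generators act as reflections with determinant $\tau$. We need two classical facts.
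\begin{itemize}
\item For $2\le n<m$, the image $G_n$ of $B_n$ is finite, and $Z_n\cong U_n/G_n$. The quotient map is branched along the discriminant, with monodromy $B_n\to G_n$ \cite{Co,OS2}. Write $\mathsf C_l$ for cyclic groups and $\mathsf G_l$ for the groups in the Shephard--Todd list. Then the $G_n$ are $\mathsf C_4,\mathsf G_8$ for $p=3$, and $\mathsf C_3,\mathsf G_4,\mathsf G_{25},\mathsf G_{32}$ for $p=5$.
\item For $n=m$, the fixed line lies in $U_m$. The quotient $U$ of $U_m$ by this line is isomorphic to $U_{m-1}$, and $B_m$ acts on it through $G=G_{m-1}$. The period map identifies the orbifold $\Pb=(Z_m\setminus0)/\Cb^\times$, suitably branched along the discriminant, with $J/G$. Here $J$ is an abelian variety with tangent space $U$, and the monodromy is $B_m\to G$. This is the parabolic case of the theory of Deligne and Mostow, for $m$ equal weights $1/m$ (see \cite[Sect.\,3]{Lo}).
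\end{itemize}
By reduction modulo $p$, the Weil representation $\omega$ becomes a representation of each $G_n$. Set $\omega_a=\omega\ot\det^a$, and
\[
  h_i=\dim\big(\Lambda^i(U\oplus U^*)\ot\omega_a\big)^G\ .
\]

\begin{lemma}\label{lem:ih}
(i) For $2\le n<m$, the cohomology $\IH^i(Z_n,\mathcal L_n)$ vanishes for $i>0$. For $i=0$ it has dimension $p\cdot\dim(\omega_a)^{G_n}$.
\\[.3em]
(ii) $\IH^i(Z_m,\mathcal L_m)$ has dimension $h_i-h_{i-2}$ for $i\le m-2$, and vanishes otherwise.
\end{lemma}

\begin{proof}
For a finite quotient of a smooth variety, intersection cohomology with coefficients in a representation of the group is the invariant part of the cohomology of the variety tensored with that representation. By Lemma \ref{lem:planes}, the operators $-c_i$ define the representation $\omega_a$ on $\Omega_n$. This gives (i).

For (ii) write $X^{\ot m}=\bigoplus_{v\in V}M_v\ot v$, where each $M_v$ has dimension $p^{m-2}$. The centre of $\End_\Cc(X^{\ot m})$ has dimension $p^2$, so the radical of the form on $A_m$ has order $p^2$. It contains $F_m$, because the images of the $\beta_i-1$ span $A_m$. So the radical is $F_m$.

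The generator of $\Zb/m$ fixes only the trivial character of $F_m$, and among the $M_v$ it fixes only $M_0$. Hence $M_0$ is the simple module attached to the non-degenerate space $A_m/F_m$. The proof of Lemma \ref{lem:planes}\,(i) applies to it and shows that the $-c_i$ define the representation $\omega_a$ of $G$ on $M_0$.

The full twist acts on $U$ as $\tilde t^{\,m}=1$, and hence trivially on $M_0$. In the ribbon category $\Cc^{\Zb/m}$, the full twist is a multiple of the twist of $X^{\ot m}$. So it acts on $M_v$ by $\theta_v$. For $v\ne0$ we have $\theta_v\neq1$, as $V$ is anisotropic. Such an $M_v$ has non-trivial scalar monodromy along the $\Cb^\times$-orbits and contributes nothing.

The summand $M_0$ descends to $\Pb$, where its intersection cohomology is $(H^*(J)\ot\omega_a)^G$, with $H^i(J)\cong\Lambda^i(U\oplus U^*)$. The space $Z_m$ is the cone over $\Pb$. In degrees $i\le\dim\Pb=m-2$, the intersection cohomology of the cone is the cokernel of the Lefschetz operator from degree $i-2$ to degree $i$, and in higher degrees it vanishes. The Lefschetz operator is injective in this range, by the hard Lefschetz theorem for $J$.
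\end{proof}

\subsection{Counting invariants}\label{sec:char}

\begin{lemma}\label{lem:char}
The polynomial $h(s)=\sum_ih_is^i$ is
\[
\begin{array}{ll}
  s+s^3&\text{for }p=3,\ a=\pm1\ ,\\
  2s+s^2+2s^3&\text{for }p=3,\ a=2\ ,\\
  s+s^2+3s^3+2s^4+3s^5+s^6+s^7\quad&\text{for }p=5\ .
\end{array}
\]
\end{lemma}

\begin{proof}
Let $\Fix g\subset U$ be the fixed space of $g\in G$. As $\dim U=p-1$ is even, \eqref{eq:weil} gives $\mathrm{tr}\,\omega(g)=(-p)^{\dim\Fix g}$ whenever the order of $g$ is prime to $p$.

The degrees of $\mathsf G_8$ are $8,12$, and those of $\mathsf G_{32}$ are $12,18,24,30$. In both cases $p$ is a regular number which divides only the largest degree $pm$. By \cite{Sp}, the elements of order $p$ form one conjugacy class, and their eigenvalues are the primitive $p$'th roots of unity. The centraliser of such an element $g$ has order $pm$, and is generated by $g$ and the scalars of order dividing $m$. The lattice in $U$ has rank one over $\Zb[\tilde t,\zeta]$, so $g$ reduces to a single Jordan block. Hence $\mathrm{tr}\,\omega(g)$ is $-p$ instead of $1$. The other elements of order divisible by $p$ are non-trivial scalar multiples of such $g$. They have no fixed vectors, either before or after reduction. Since $(-p-1)/(pm)=-1/p$, we obtain
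\begin{equation}\label{eq:h1}
  h(s)=\frac1{|G|}\sum_{g\in G}\det(1+sg)\det(1+sg^{-1})\det(g)^a(-p)^{\dim\Fix g}-\frac1p\Big(\frac{1+s^p}{1+s}\Big)^2\ .
\end{equation}

Let $Y$ run through the intersections of reflection hyperplanes. Let $G_Y$ be the pointwise stabiliser of $Y$, and let $\chi_Y$ be the characteristic polynomial of the arrangement induced on $Y$. Each $\Fix g$ is such an intersection, and M\"obius inversion gives $q^{\dim\Fix g}=\sum_{Y\subset\Fix g}\chi_Y(q)$. So the first term of \eqref{eq:h1} equals
\begin{equation}\label{eq:h2}
  \sum_Y\chi_Y(-p)\,\frac{|G_Y|}{|G|}\;m_Y(s)\ ,\qquad
  m_Y(s)=\sum_is^i\dim\big(\Lambda^i(U\oplus U^*)\ot{\det}^a\big)^{G_Y}\ .
\end{equation}

To find $m_Y$, consider an irreducible factor of $G_Y$, with reflection representation $U'$ of dimension $\rho'$. The exterior powers of $U'$ are irreducible, by a theorem of Steinberg. So we must count the pairs $i,j$ with $\Lambda^jU'\cong\Lambda^iU'\ot\det^a$. A generating reflection has the single eigenvalue $1$ on $\Lambda^0U'$, the single eigenvalue $\tau$ on $\Lambda^{\rho'}U'$, and both of them on the other powers. Since $\tau^2\ne1$, the only solution for $a=1$ is $(i,j)=(0,\rho')$, and for $a=-1$ it is $(\rho',0)$. For $p=3$ and $a=2$ there is none. Thus, if $Y$ has codimension $\rho$,
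\[
  m_Y(s)=s^\rho(1+s)^{2\dim Y}\quad\text{for $a=\pm1$ or $\rho=0$},\qquad m_Y(s)=0\quad\text{otherwise.}
\]

The remaining data are tabulated in \cite[App.\,C]{OT}. In the last column below we list the number of subspaces $Y$ of the given type times $\chi_Y(-p)\,|G_Y|/|G|$.
\[
\begin{array}{l|c|r|r|l|r}
 G_Y&\rho&|G_Y|&\text{number}&\chi_Y(q)&\text{weight}\\ \hline
 1&0&1&1&(q-1)(q-5)&1/3\\
 \mathsf C_4&1&4&6&q-1&-1\\
 \mathsf G_8&2&96&1&1&1\\ \hline
 1&0&1&1&(q-1)(q-7)(q-13)(q-19)&1/5\\
 \mathsf C_3&1&3&40&(q-1)(q-7)(q-13)&-1\\
 \mathsf C_3\times\mathsf C_3&2&9&240&(q-1)(q-7)&1\\
 \mathsf G_4&2&24&90&(q-1)(q-7)&1\\
 \mathsf C_3\times\mathsf G_4&3&72&360&q-1&-1\\
 \mathsf G_{25}&3&648&40&q-1&-1\\
 \mathsf G_{32}&4&155520&1&1&1
\end{array}
\]
For $p=5$, equations \eqref{eq:h1} and \eqref{eq:h2} now give
\[
  h(s)=\tfrac15\big((1+s)^8-(1-s+s^2-s^3+s^4)^2\big)-s(1+s)^6+2s^2(1+s)^4-2s^3(1+s)^2+s^4\ .
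\]
For $p=3$ they give
\[
  h(s)=\tfrac13\big((1+s)^4-(1-s+s^2)^2\big)-s(1+s)^2+s^2\ ,
\]
where the last two terms are absent if $a=2$. Expanding yields the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
Modulo $T^{m+1}$ we have
\[
  \frac1{(p)_T\,(m)_T^{\,p-1}}=\frac{(1-T)^p}{(1-T^p)(1-T^m)^{p-1}}\equiv\sum_{n=0}^{p-1}(-1)^n\binom pnT^n-T^m\ .
\]
We compare this with \eqref{eq:euler}, using Lemma \ref{lem:ih}. Clearly $e_0=1$ and $e_1=-p$.

For $n=2$, Lemma \ref{lem:planes}\,(i) shows that $\dim(\omega_a)^{G_2}=(p-1)/2$. So $e_2=\binom p2$.

For $p=5$ and $n=3,4$, the order of $G_n$ is prime to $p$. We use the identity $\sum_g\det(g)^{\pm1}q^{\dim\Fix g}=\prod_j(q-n_j)$, where the $n_j$ are the coexponents \cite{OS1}. These are $1,3$ for $\mathsf G_4$ and $1,4,7$ for $\mathsf G_{25}$. By \eqref{eq:weil}, the invariants have dimension $\prod_j(p+n_j)/|G_n|$, which is $6\cdot8/24=2$ and $6\cdot9\cdot12/648=1$, respectively. So $e_3=-10$ and $e_4=5$.

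For $n=p$ we have $G_n=G$, and the invariants have dimension $h_0=0$. So $e_p=0$.

For $n=m$, the sum \eqref{eq:euler} telescopes to $e_m=h_{m-2}-h_{m-3}$. In the three cases of Lemma \ref{lem:char} this is $0-1$, $1-2$ and $2-3$. So $e_m=-1$, and the first claim follows.

The relations of degree $2$ have dimension $\binom p2$. For $2<n<m$ there are none, as $\IH^{n-2}=0$. Those of degree $m$ have dimension $h_{m-2}-h_{m-4}$, which is $0$, $1$ and $1$ in the three cases.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
By Propositions \ref{prop:charp} and \ref{prop:low}, the hypotheses of Proposition \ref{prop:red}\,(ii) hold with $r=m$. So $\NB(X)$ has the same Hilbert series as $\NB(W_\mu)$, and has no minimal relations of degree $>m$. Those of degree $\le m$ are given by Proposition \ref{prop:low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
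For split planes the theorem follows from Lemma \ref{lem:planes}\,(ii) and Remark \ref{rem:main}\,(i), since $t\neq-1$. The anisotropic rows are finite-dimensional by Theorem \ref{thm:main1}. It remains to exclude all other cases.

Let $\NB(X)$ be finite-dimensional. By Proposition \ref{prop:red}, $c$ has finite order and $\NB(W_\mu)$ is finite-dimensional. The semisimple part of $\varphi|_{V^+}$ lies in the closure of the conjugacy class of $\varphi|_{V^+}$, so passing to it does not increase the ranks of the symmetrisers. Hence Lemma \ref{lem:count} applies to the eigenvalues $t_i$. Let $l\ge3$ be the order of $-t_1$. For fixed $j_2,\dots,j_f$, at most $\lceil p/l\rceil$ values of $j_1$ contribute to $r$. Thus
\begin{equation}\label{eq:ineq}
  \frac{d-1}{2d}\le\frac rd\le\frac{\lceil p/l\rceil}p\le\frac37\ .
\end{equation}
If $d\ge p^2$, the left-hand side is at least $4/9>3/7$. So $d=p$ and $V$ is a plane.

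Let $V$ be anisotropic. Then $l$ divides $p+1$, and \eqref{eq:ineq} gives $(p+1)/l\ge(p-1)/2$. This leaves $(p,l)=(3,4)$ and $(5,3)$, that is, $(p,m)=(3,4)$ and $(5,6)$. Moreover $r=(p-1)/2$, so exactly this many of the eigenvalues $\gamma\tau,\dots,\gamma\tau^p$ of $-c$ reduce to $1$. It follows that $\gamma\equiv\tau^a$ modulo $\mm$ for some $a$ with $\tau^a\ne1$.

Suppose that $\gamma\ne\tau^a$. Distinct powers of $\tau$ are distinct modulo $\mm$, so $\gamma$ is not a power of $\tau$, and $1+c$ is invertible. Since $r>0$, we have $P\ne0$. Now Proposition \ref{prop:red}\,(iii) contradicts Lemma \ref{lem:extra}. Hence $\gamma=\tau^a$, as listed in the table.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The algebras of dimension 48}

Here $V=\Fb_3^2$ with $Q(v)=v_1^2+v_2^2$, and $\varphi(v_1,v_2)=(-v_2,v_1)$. The homogeneous components of $\NB(X)$ have dimensions
\[
  1,\ 3,\ 6,\ 9,\ 10,\ 9,\ 6,\ 3,\ 1\ .
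\]
For $\gamma=\pm i$ the algebra is quadratic. For $\gamma=-1$ the quartic relation can be seen directly, which gives a check on Section \ref{sec:char0}.

The nine-dimensional module $M_0$ has one three-dimensional constituent, the space of traceless endomorphisms of $U$. On it, $B_4$ acts through the rotation group of a cube. Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the coordinate vectors, and let $R_1,R_2$ be the quarter turns about the first two axes. Then $c_1=-R_1$, $c_2=-R_2$ and $c_3=-R_1^{-1}$. The quadratic relations span the axes $\mathbf e_1,\mathbf e_2$ only. On the third vector one finds
\[
  S_3\,\mathbf e_3=2\mathbf e_3\ ,\qquad
  S_4\,\mathbf e_3=(1+c_3+c_2c_3+c_1c_2c_3)\,S_3\,\mathbf e_3=2(\mathbf e_3-\mathbf e_2+\mathbf e_2-\mathbf e_3)=0\ .
\]
So $\mathbf e_3$ is the additional relation.

\subsection{The algebras of dimension 6480}

Here $V=\Fb_5^2$ with $Q(v)=v_1^2+v_1v_2+v_2^2$, and $\varphi(v_1,v_2)=(-v_2,v_1+v_2)$. The top degree of $\NB(X)$ is $24$, and the Hilbert series begins
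\[
  1+5T+15T^2+35T^3+70T^4+125T^5+201T^6+\cdots\ .
\]
The relations are $X_2\oplus X_2$ in degree $2$ and one copy of $\one\in\Cc_0$ in degree $6$.

\medskip

Every row of Theorem \ref{thm:main2} has dimension $p\cdot m^{p-1}$, with $m=p-1$ for the split planes and $m=p+1$ for the anisotropic ones. The dimensions $48$ and $6480$ do not occur in \cite{HMV}, so the anisotropic examples are not Nichols algebras of simple Yetter--Drinfeld modules over groups.

In all these examples, $c$ differs from the braiding of $\Cc^{\Zb/m}$ by a root of unity. So $\NB(X)$ is a Hopf algebra in the product of $\Cc^{\Zb/m}$ with a pointed modular category, and this product is integral. The modules over $\NB(X)$ in it form a non-semisimple integral finite tensor category, that is, the representation category of a finite-dimensional quasi-Hopf algebra.

\end{document}
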